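\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ft}{\mathfrak{T}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lp}{L^p_C(\sigma)}
\newcommand{\lqp}{L^{q'}_{D^*}(\omega)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Two-weight inequality by induction on cubes]{Two-weight inequality for vector-valued positive dyadic operators by induction on cubes}
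\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 46E40}
\keywords{Banach lattice, positive dyadic operator, two-weight inequality, testing conditions}

\begin{abstract}
Let $C$ and $D$ be Banach lattices, and let $1<p\leq q<\infty$. H\"anninen proved that a positive dyadic operator is bounded from $L^p_C(\sigma)$ to $L^q_D(\omega)$ exactly when it and its adjoint satisfy $L^\infty$ testing conditions, provided that $C$ and $D^*$ have the Hardy--Littlewood property.

We give a short, self-contained proof by one induction on the cubes. It uses neither maximal functions nor the Carleson embedding theorem. It also shows that the Hardy--Littlewood property is unnecessary: the theorem holds for all Banach lattices, with a constant that depends only on $p$ and $q$. The same is true of the unweighted endpoint characterization, which answers a question of H\"anninen.
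\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent
\begin{tabular}{c p{0.78\textwidth}}
$\abs{x}_X$ & The norm of a vector $x$ in a real Banach lattice $X$.\\
$\abs{x}$ & The modulus $x_++x_-$, which is again a vector in $X$.\\
$\cd$ & A fixed finite set of dyadic cubes in $\br^d$. No estimate depends on it.\\
$\sigma,\omega,\mu$ & Locally finite Borel measures on $\br^d$.\\
$\av{f}^\mu_Q$ & The mean $\mu(Q)^{-1}\int_Q f\dmu$. Quotients with zero denominator are read as zero.\\
$L^p_X(\mu)$ & The Bochner space of $X$-valued functions.\\
$p'$ & The conjugate exponent $p/(p-1)$.
\end{tabular}

\section{Introduction and the main results}

Fix Banach lattices $C$ and $D$, positive linear operators $\lambda_Q:C\to D$ indexed by $Q\in\cd$, measures $\sigma$ and $\omega$, and exponents $1<p\leq q<\infty$. These data define a positive dyadic operator and its formal adjoint,
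\[
T(f\sigma):=\sum_{Q\in\cd}\Big(\lambda_Q\int_Q f\dsigma\Big)1_Q,
\qquad
T^*(g\omega):=\sum_{Q\in\cd}\Big(\lambda_Q^*\int_Q g\domega\Big)1_Q,
\]
where $f$ takes values in $C$ and $g$ in $D^*$. We write $\norm{T}$ for the norm of $T(\,\cdot\,\sigma):\lp\to L^q_D(\omega)$. For $R\in\cd$, the operators $T_R$ and $T_R^*$ are obtained by keeping only the terms with $Q\subseteq R$. The \emph{direct and dual $L^\infty$ testing constants} $\ft$ and $\ft^*$ are the smallest numbers for which
\begin{subequations}\label{eq:testing}
\begin{align}
\norm{T_R(f\sigma)}_{L^q_D(\omega)}&\leq\ft\,\norm{f}_{L^\infty_C(R,\sigma)}\,\sigma(R)^{1/p},\\
\norm{T^*_R(g\omega)}_{L^{p'}_{C^*}(\sigma)}&\leq\ft^*\norm{g}_{L^\infty_{D^*}(R,\omega)}\,\omega(R)^{1/q'}
\end{align}
\end{subequations}
hold for all $R\in\cd$ and all bounded $f$ and $g$.

\begin{theorem}[The $L^\infty$ testing conditions suffice in every Banach lattice]\label{thm:main}
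Let $1<p\leq q<\infty$, and put $m:=\max\{p',q\}$. For arbitrary Banach lattices $C$ and $D$, positive operators $\lambda_Q:C\to D$, and locally finite Borel measures $\sigma$ and $\omega$,
\[
\max\{\ft,\ft^*\}\leq\norm{T}\leq 32(m+1)\max\{\ft,\ft^*\}.
\]
\end{theorem}

This contains the main theorem of H\"anninen \cite[Theorem 1.3]{Han}, whose upper bound is
\begin{equation}\label{eq:hanninen}
\norm{T}\lesssim_{p,q}\norm{\bar M}_{L^p_C\to L^p_C}\,\ft+\norm{\bar M}_{L^{q'}_{D^*}\to L^{q'}_{D^*}}\,\ft^*.
\end{equation}
Here $\bar Mf=\sup_Q\av{f}_Q1_Q$ is the dyadic lattice maximal operator for Lebesgue measure. It is assumed in \cite{Han} that both of its norms in \eqref{eq:hanninen} are finite, uniformly over finite sets of cubes. This is the \emph{Hardy--Littlewood property} of $C$ and $D^*$, and it fails, for instance, for $\ell^1$; see \cite{GMT}. Testing on $x1_Q$ with $x\geq0$ shows that these norms are at least one for nonzero lattices, so Theorem \ref{thm:main} implies \eqref{eq:hanninen}. Whether the assumption could be dropped was left open in \cite{Han}.

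For $C=D=\br$, the conditions \eqref{eq:testing} are the dyadic form of Sawyer's conditions \cite{Saw}. In that case the characterization has the following proofs:
\begin{itemize}
\item Nazarov, Treil, and Volberg \cite{NTV} treated $p=q=2$ with a Bellman function, and Lacey, Sawyer, and Uriarte-Tuero \cite{LSU} reached all $p\leq q$.
\item Treil \cite{Tre} gave a short proof for $p=q$. He divides the cubes into two classes, builds a stopping family in each, and applies the Carleson embedding theorem.
\item Hyt\"onen \cite{Hyt} replaced this division by two parallel stopping families, one for $f$ and one for $g$.
\end{itemize}
Recent variants, such as \cite[Lemma 5.1]{Zho} and \cite[Proposition 8.2]{GL}, follow these last two schemes. In the vector-valued case:
\begin{itemize}
\item Scurry \cite{Scu} treated a particular $\ell^s$-valued operator. H\"anninen \cite{Han13} simplified his proof, and Lai \cite{Lai} gave a different characterization for that operator.
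\item H\"anninen \cite{Han} proved \eqref{eq:hanninen} with parallel stopping families defined through the lattice maximal operator. His argument also needs the Carleson embedding theorem, an $L^p$ version of Pythagoras' theorem, and a Bellman function argument that transfers the bound for $\bar M$ to arbitrary measures.
\end{itemize}

Our proof needs none of these tools. It rests on two observations.

The first is that the testing condition applies to a function whose \emph{averages} are bounded, with no need to construct a bounded substitute for it (Lemma \ref{lem:averages}). The reason is that the superlevel sets of the norm of a positive dyadic sum are unions of its cubes. We can therefore stop on the scalar function $\abs{f}_C$, and the geometry of the lattices plays no role.

The second is that one may decide at each cube $R$ which of the two functions to stop on. We choose the one that gives the larger of the two numbers
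\begin{equation}\label{eq:two}
\big(\av{\abs{f}_C}^\sigma_R\big)^p\sigma(R)
\qquad\text{and}\qquad
\big(\av{\abs{g}_{D^*}}^\omega_R\big)^{q'}\omega(R).
\end{equation}
A single selection of maximal subcubes, together with Young's inequality (Lemma \ref{lem:young}), then closes an induction on $R$. There is no splitting of the cubes into classes, and there are no two families whose interaction must be analysed.

Several ingredients are borrowed. The comparison of the numbers \eqref{eq:two} is Nazarov's idea, used in \cite{NTV} and \cite{Tre}. The replacement of $g$ by its averages on the stopping cubes, which are then controlled through this comparison, is from Treil's proof \cite{Tre}, the closest predecessor of ours. The stopping condition is that of the principal cubes of Muckenhoupt and Wheeden \cite{MW}, and carrying an extra term through an induction is in the spirit of the Bellman function method. Integration over superlevel sets is the usual route to the Carleson embedding theorem (see \cite[Section 4]{Tre}), and our use of Young's inequality resembles Elliott's proof of Hardy's inequality \cite{Ell}. We have not found the two observations above in the literature.

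The same lemmas remove the Hardy--Littlewood property from the other characterizations in \cite{Han}. Let $\fb$ be the smallest number such that
\begin{equation}\label{eq:endpoint}
\norm{T_R(f\sigma)}_{L^1_D(\omega)}\leq\fb\,\norm{f}_{L^\infty_C(R,\sigma)}\,\sigma(R)^{1/p}\omega(R)^{1/q'}
\end{equation}
for all $R\in\cd$ and all bounded $f$, and put
\[
[\sigma]_{A_\infty(\omega)}:=\sup_{R\in\cd}\frac{1}{\sigma(R)}\int_R\ \sup_{Q\in\cd,\,Q\subseteq R}\frac{\sigma(Q)}{\omega(Q)}1_Q\domega.
\]

\begin{theorem}[One testing condition suffices for $A_\infty$ weights]\label{thm:ainfty}
In the setting of Theorem \ref{thm:main},
\[
\fb\leq\norm{T}\lesssim_{p,q}\big([\sigma]_{A_\infty(\omega)}^{1/p}+[\omega]_{A_\infty(\sigma)}^{1/q'}\big)\,\fb.
\]
\end{theorem}

This strengthens \cite[Theorem 1.5]{Han}. Since $[\mu]_{A_\infty(\mu)}\leq1$, and since $\fb\leq\ft\leq\norm{T}$ by \eqref{eq:easy} below, we obtain a positive answer to \cite[Question 6.2]{Han}:

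\begin{corollary}[Unweighted case]
Let $C$ and $D$ be arbitrary Banach lattices, let $\sigma=\omega$ be any locally finite Borel measure, and let $1<p=q<\infty$. Then $\norm{T}\eqsim_p\ft\eqsim_p\fb$, and $\fb$ does not depend on $p$.
\end{corollary}

Theorem \ref{thm:main} is proved in Sections \ref{sec:prelim} and \ref{sec:main}. Theorem \ref{thm:ainfty} is deduced from it in Section \ref{sec:ainfty}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Banach lattices and the bilinear form}\label{sec:form}
We use only the basic facts about a Banach lattice $X$; see \cite[Section 1.a]{LT}. If $0\leq x\leq y$, then $\abs{x}_X\leq\abs{y}_X$. Every vector splits as $x=x_+-x_-$ with $x_\pm\geq0$, and $\abs{x}=x_++x_-$ has the same norm as $x$. Positive operators are bounded. The dual $X^*$ is a Banach lattice, whose positive elements are the functionals that are non-negative on positive vectors. Such a functional satisfies $\abs{x^*x}\leq x^*\abs{x}$, so its norm can be computed on positive vectors alone.

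For $\cq\subseteq\cd$, set
\[
\Lambda_\cq(f,g):=\sum_{Q\in\cq}\Big(\int_Q g\domega\Big)\Big(\lambda_Q\int_Q f\dsigma\Big).
\]
We write $\Lambda_R$ when $\cq=\{Q\in\cd:Q\subseteq R\}$, so that
\[
\Lambda_R(f,g)=\int g\,T_R(f\sigma)\domega=\int T_R^*(g\omega)\,f\dsigma.
\]
All terms of $\Lambda_\cq(f,g)$ are non-negative when $f,g\geq0$. Splitting into positive and negative parts therefore gives $\abs{\Lambda_\cq(f,g)}\leq\Lambda_\cq(\abs{f},\abs{g})$. Moreover, $T(f\sigma)$, $T_R(f\sigma)$, and $T_R^*(g\omega)$ are simple functions, so their norms can be computed by pairing with simple functions (valued in $D^*$ for the first two, and in $C$ for the last). Hence $\norm{T}$, $\ft$, $\ft^*$, and $\fb$ are the best constants in the following inequalities, for $f,g\geq0$ and $R\in\cd$:
\begin{align}
\Lambda_\cd(f,g)&\leq\norm{T}\,\norm{f}_{\lp}\norm{g}_{\lqp},\label{eq:N}\\
\Lambda_R(f,g)&\leq\ft\,\norm{f}_{L^\infty_C(R,\sigma)}\sigma(R)^{1/p}\,\norm{g}_{\lqp},\label{eq:T}\\
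\Lambda_R(f,g)&\leq\ft^*\norm{f}_{\lp}\,\norm{g}_{L^\infty_{D^*}(R,\omega)}\omega(R)^{1/q'},\label{eq:Tstar}\\
\Lambda_R(f,g)&\leq\fb\,\norm{f}_{L^\infty_C(R,\sigma)}\sigma(R)^{1/p}\,\norm{g}_{L^\infty_{D^*}(R,\omega)}\omega(R)^{1/q'}.\label{eq:B}
\end{align}
Since $\Lambda_R(f,g)=\Lambda_R(1_Rf,1_Rg)\leq\Lambda_\cd(1_Rf,1_Rg)$ for $f,g\geq0$, it follows that
\begin{equation}\label{eq:easy}
\fb\leq\ft\leq\norm{T}\qquad\text{and}\qquad\fb\leq\ft^*\leq\norm{T}.
\end{equation}
This proves the lower bounds in both theorems.

From now on, the coefficients enter only as positive bilinear forms on $C\times D^*$, and the assumption $p\leq q$ enters only as $\frac1p+\frac1{q'}\geq1$. The problem is thus symmetric under the exchange
\begin{equation}\label{eq:symmetry}
(f,C,\sigma,p,\ft)\longleftrightarrow(g,D^*,\omega,q',\ft^*),
\end{equation}
which also leaves $m=\max\{p',q\}$ unchanged.

\subsection{Stopping children}
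Let $\varphi\geq0$ be a real-valued, locally $\mu$-integrable function, and let $R\in\cd$. The \emph{stopping children} of $R$ for $(\varphi,\mu)$ are the maximal cubes $S\in\cd$ such that
\[
S\subseteq R\qquad\text{and}\qquad\av{\varphi}^\mu_S>8\av{\varphi}^\mu_R.
\]
They are pairwise disjoint and strictly smaller than $R$. We denote their collection by $\ch(R)$, and put
\begin{align*}
E(R)&:=R\setminus\bigcup_{S\in\ch(R)}S,\\
\cq(R)&:=\{Q\in\cd: Q\subseteq R,\text{ and $Q$ lies in no }S\in\ch(R)\}.
\end{align*}
If $Q\in\cq(R)$, then $\av{\varphi}^\mu_Q\leq8\av{\varphi}^\mu_R$, and each stopping child is either contained in $Q$ or disjoint from it.

\subsection{Two lemmas}

\begin{lemma}[Bounded averages are as good as bounded values]\label{lem:averages}
Let $X$ be a Banach lattice, let $\cq\subseteq\cd$, and let $x_Q^*\in X^*$ be positive for each $Q\in\cq$. Put $L(h):=\sum_{Q\in\cq}x_Q^*\int_Q h\dmu$. Suppose that $t\geq0$, and that $f:\br^d\to X$ is locally integrable with $\av{\abs{f}_X}^\mu_Q\leq t$ for every $Q\in\cq$. Then
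\[
L(f)\leq t\,\sup_h L(h),
\]
where $h$ runs over the simple functions with $h\geq0$ and $\abs{h}_X\leq1$.
\end{lemma}

\begin{proof}
Let $u:=\sum_{Q\in\cq}x_Q^*1_Q$, so that $L(h)=\int uh\dmu$. For $s>0$, let $\Omega_s:=\{\abs{u}_{X^*}>s\}$. If $z\in\Omega_s$ and $Q$ is the smallest cube of $\cq$ containing $z$, then $u\geq u(z)\geq0$ throughout $Q$, and hence $Q\subseteq\Omega_s$. Thus $\Omega_s$ is a union of cubes of $\cq$, which we may take to be disjoint. Summing the hypothesis over these cubes gives $\int_{\Omega_s}\abs{f}_X\dmu\leq t\mu(\Omega_s)$. Therefore
\[
L(f)\leq\int\abs{u}_{X^*}\abs{f}_X\dmu
=\int_0^\infty\!\!\int_{\Omega_s}\abs{f}_X\dmu\,\mathrm{d}s
\leq t\int\abs{u}_{X^*}\dmu.
\]
The function $u$ takes finitely many values, each a positive functional. Choosing an almost norming positive vector for each value shows that $\int\abs{u}_{X^*}\dmu=\sup_hL(h)$.
\end{proof}

\begin{lemma}[Gain from one stopping step]\label{lem:young}
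Let $1<r<\infty$, let $0\leq\varphi\in L^r(\mu)$, and form the stopping children of $R\in\cd$ for $(\varphi,\mu)$. Then
\[
\big(\av{\varphi}^\mu_R\big)^r\mu(R)\leq\int_{E(R)}\varphi^r\dmu+\frac1r\sum_{S\in\ch(R)}\big(\av{\varphi}^\mu_S\big)^r\mu(S).
\]
\end{lemma}

\begin{proof}
Let $a:=\av{\varphi}^\mu_R$. On $E(R)$ we use Young's inequality $ra^{r-1}\varphi\leq(r-1)a^r+\varphi^r$, and on each $S\in\ch(R)$ we use $a\leq\av{\varphi}^\mu_S/8$. This gives
\begin{align*}
ra^r\mu(R)&=\int_Rra^{r-1}\varphi\dmu\\
&\leq(r-1)a^r\mu(R)+\int_{E(R)}\varphi^r\dmu+\frac{r}{8^{r-1}}\sum_{S\in\ch(R)}\big(\av{\varphi}^\mu_S\big)^r\mu(S).
\end{align*}
Subtract $(r-1)a^r\mu(R)$ from both sides, and note that $8^{r-1}\geq e^{2(r-1)}\geq r^2$.
\end{proof}

\section{Weighted characterizations}

\subsection{Proof of the two-weight theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We estimate the constant in \eqref{eq:N}. By homogeneity, we may take $f,g\geq0$ with $\norm{f}_{\lp}^p=\norm{g}_{\lqp}^{q'}=\frac12$. Then
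\[
\nu(A):=\int_A\abs{f}_C^p\dsigma+\int_A\abs{g}_{D^*}^{q'}\domega
\]
is a probability measure. Let $\theta(R)$ be the larger of the two numbers \eqref{eq:two}. By Jensen's inequality, $\theta(R)\leq\nu(R)$. With $K:=8\max\{\ft,\ft^*\}$, we claim that
\begin{equation}\label{eq:claim}
\Lambda_R(f,g)+Km\,\theta(R)\leq K(m+1)\,\nu(R)\qquad\text{for every }R\in\cd.
\end{equation}
The theorem follows from this. Indeed, summing over the maximal cubes of $\cd$ gives $\Lambda_\cd(f,g)\leq K(m+1)$, while $\norm{f}_{\lp}\norm{g}_{\lqp}\geq\frac14$.

We prove \eqref{eq:claim} by induction. Fix $R$, and assume the claim for all strictly smaller cubes of $\cd$ inside $R$, if there are any. By the symmetry \eqref{eq:symmetry}, we may suppose that
\[
\theta(R)=a^p\sigma(R),\qquad\text{where }a:=\av{\abs{f}_C}^\sigma_R.
\]
Form the stopping children of $R$ for $(\abs{f}_C,\sigma)$. Below, all sums run over $S\in\ch(R)$. Put
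\[
b:=\nu(E(R))+\sum_S\theta(S),
\]
and note that $b\leq\nu(R)\leq1$. Lemma \ref{lem:young} and the inequality $\frac1p\leq1-\frac1m$ give
\begin{equation}\label{eq:gain}
\theta(R)\leq\nu(E(R))+\Big(1-\frac1m\Big)\sum_S\theta(S)\leq b.
\end{equation}

Next, we estimate the contribution of the cubes in $\cq(R)$. The positive function
\[
g_R:=g1_{E(R)}+\sum_S\av{g}^\omega_S1_S
\]
has the same $\omega$-integral as $g$ over every $Q\in\cq(R)$, and $\norm{g_R}_{\lqp}^{q'}\leq b$. On these cubes, the $\sigma$-averages of $\abs{f}_C$ are at most $8a$. We apply Lemma \ref{lem:averages} with $x_Q^*=\lambda_Q^*\int_Qg_R\domega$, enlarge $\Lambda_{\cq(R)}$ to $\Lambda_R$ by positivity, and use the testing condition \eqref{eq:T}:
\begin{equation}\label{eq:top}
\begin{split}
\Lambda_{\cq(R)}(f,g)&=\Lambda_{\cq(R)}(f,g_R)
\leq8a\sup_{h\geq0,\ \abs{h}_C\leq1}\Lambda_R(h,g_R)\\
&\leq8\ft\,a\,\sigma(R)^{1/p}\,b^{1/q'}
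\leq K\theta(R)^{1/p}\,b^{1/q'}\leq Kb.
\end{split}
\end{equation}
The last step holds because $\theta(R)\leq b\leq1$ and $\frac1p+\frac1{q'}\geq1$.

Finally, $\Lambda_R=\Lambda_{\cq(R)}+\sum_S\Lambda_S$. By \eqref{eq:top}, the first inequality in \eqref{eq:gain}, and the induction hypothesis,
\begin{align*}
\Lambda_R(f,g)+Km\,\theta(R)
&\leq K(m+1)\,\nu(E(R))+\sum_S\big(\Lambda_S(f,g)+Km\,\theta(S)\big)\\
&\leq K(m+1)\Big(\nu(E(R))+\sum_S\nu(S)\Big)=K(m+1)\,\nu(R).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the theorem for $A_\infty$ weights}\label{sec:ainfty}

\begin{proof}[Proof of Theorem \ref{thm:ainfty}]
By Theorem \ref{thm:main} and the symmetry \eqref{eq:symmetry}, it is enough to show that
\begin{equation}\label{eq:TB}
\ft\leq10\,q\,[\sigma]_{A_\infty(\omega)}^{1/p}\,\fb.
\end{equation}
Fix $R\in\cd$, and let $f,g\geq0$ satisfy $\abs{f}_C\leq1$ and $\norm{g}_{\lqp}\leq1$. We may assume that $\omega(R)>0$, since otherwise $\Lambda_R(f,g)=0$. Let $\cg$ consist of $R$, its stopping children for $(\abs{g}_{D^*},\omega)$, their stopping children, and so on. As $G$ runs over $\cg$, the sets $E(G)$ partition $R$, and the collections $\cq(G)$ partition $\{Q\in\cd:Q\subseteq R\}$.

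Put $\psi(G):=(\av{\abs{g}_{D^*}}^\omega_G)^{q'}\omega(G)$. Summing Lemma \ref{lem:young} over $\cg$ gives $\sum_G\psi(G)\leq1+\frac1{q'}\sum_G\psi(G)$, that is, $\sum_G\psi(G)\leq q$. By the stopping condition, $\omega(E(G))\geq\frac78\omega(G)>0$, and so
\[
\sum_{G\in\cg}\sigma(G)\leq\frac87\sum_{G\in\cg}\frac{\sigma(G)}{\omega(G)}\,\omega(E(G))\leq\frac87[\sigma]_{A_\infty(\omega)}\,\sigma(R).
\]
On each $\cq(G)$, we apply Lemma \ref{lem:averages} to $g$, with the positive functionals $d^*\mapsto d^*(\lambda_Q\int_Qf\dsigma)$ on $D^*$, and then use \eqref{eq:B}. Since $\frac1p+\frac1{q'}\geq1$, H\"older's inequality yields
\begin{align*}
\Lambda_R(f,g)=\sum_{G\in\cg}\Lambda_{\cq(G)}(f,g)
&\leq8\fb\sum_{G\in\cg}\sigma(G)^{1/p}\psi(G)^{1/q'}\\
&\leq8\fb\Big(\frac87[\sigma]_{A_\infty(\omega)}\,\sigma(R)\Big)^{1/p}q^{1/q'}.
\end{align*}
In view of \eqref{eq:T}, this proves \eqref{eq:TB}.
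\end{proof}

\end{document}
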